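\documentclass[12pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\rd{\mathrm d}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\rb{\mathsf b}
\def\bn{\mathbf n}
\def\bw{\mathbf w}
\def\fm{\mathfrak m}
\def\osc{\operatorname{osc}}
\def\agr{\operatorname{agr}}

\title{Exponential mixing does not imply the Bernoulli property in class $C^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a volume preserving $C^1$ Anosov diffeomorphism of $\T^4$ that is exponentially mixing and not Bernoulli. Thus the theorem of Dolgopyat, Kanigowski, and Rodriguez Hertz, that exponential mixing implies the Bernoulli property, fails if the derivative is merely continuous, even under uniform hyperbolicity. The example is arbitrarily $C^1$ close to a linear map and is $C^1$ conjugate to a skew product over an Anosov base.

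The proof has two parts. We build a hierarchical Riesz product with the required statistics, and we prove a criterion for an invariant measure of a linear map to become the volume in new $C^1$ coordinates.
\end{abstract}

\tableofcontents

\section{Introduction}

A conservative system can be random in a quantitative sense, meaning that correlations of regular observables decay exponentially. It can also be random in a measure-theoretic sense, meaning that it is isomorphic to a Bernoulli shift. The first property compares two observations of limited precision. The second concerns arbitrarily long pieces of orbits.

Dolgopyat, Kanigowski, and Rodriguez Hertz \cite{DKRH24} proved that the first property implies the second for every $C^{1+\beta}$ diffeomorphism preserving a smooth measure. Maldonado \cite{Mal25} extended this to SRB measures and to the exponential volume limits of \cite{BORH23}. Doucette \cite{Dou26} treated skew products with $\mathrm{PSL}_2(\R)$ cocycles. Dong and Qiao \cite{DQ26} treated skew products with nonzero drift over Anosov bases carrying a Gibbs measure.

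In the other direction, the smooth non-Bernoulli $K$-systems go back to Katok \cite{Kat80}. Building on Kalikow's analysis of the $T,T^{-1}$ transformation \cite{Kal82}, Dolgopyat, Dong, Kanigowski, and N\'andori \cite{DDKN22} obtained non-Bernoulli skew products with any prescribed polynomial bound on correlations. These examples have zero Lyapunov exponents.

The positive results above use Pesin theory, and so they assume that the derivative is H\"older continuous. Many of the tools involved break down in class $C^1$, as shown by Bowen \cite{Bow75}, Robinson and Young \cite{RY80}, and Pugh \cite{Pug84}. Using the $g$-measures of Bramson and Kalikow \cite{BK93}, Quas \cite{Qua96} found a $C^1$ expanding circle map for which Lebesgue measure is invariant and not ergodic. Entropy and mixing at low regularity are also studied in fluid mechanics, where Ruelle's inequality is known with one derivative and Pesin's formula with slightly more than one \cite{BCJ25,BCJ26}.

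None of these works decides whether the conclusion of \cite{DKRH24} survives in class $C^1$. Exponential mixing is a strong hypothesis, and it already supplies equidistribution at exponentially small scales. One could hope that it replaces the missing regularity. We show that it does not.

\subsection{Main results}

\begin{definition}
A homeomorphism $F$ of a closed manifold is \textbf{exponentially mixing} for an invariant probability measure $m$ if for every $\theta\in(0,1]$ there are $C,c>0$ such that
$$
\left|\int\Phi\cdot\Psi\circ F^n\,\rd m-\int\Phi\,\rd m\int\Psi\,\rd m\right|\le Ce^{-cn}\|\Phi\|_{C^\theta}\|\Psi\|_{C^\theta}
$$
for all $n\ge0$ and all $\theta$-H\"older functions $\Phi,\Psi$.
\end{definition}

Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $X=\T^2$. Let $A$ be a positive power of $B$, acting on $Y=\T^2$, whose leading eigenvalue $\lambda$ is at least $4^{200}$. We write $L=B\times A$.

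\begin{theorem}\label{thm:main}
If $A$ is a sufficiently high power of $B$, then every $C^1$ neighborhood of $L$ contains an Anosov diffeomorphism $F$ of $\T^4$ that preserves Lebesgue measure, is exponentially mixing, and is not Bernoulli.

Moreover, $F$ is $C^1$ conjugate to a skew product $(x,y)\mapsto(Bx,f_x(y))$.
\end{theorem}

Taking products with hyperbolic automorphisms, we obtain the following.

\begin{corollary}
For $d=4$ and for every $d\ge6$, there is a volume preserving $C^1$ Anosov diffeomorphism of $\T^d$ that is exponentially mixing and not Bernoulli. In particular, the hypothesis $C^{1+\beta}$ in \cite{DKRH24} cannot be replaced by $C^1$.
\end{corollary}

We obtain $F$ by changing coordinates so that a suitable invariant measure of $L$ becomes the volume. Our second theorem gives a condition under which this can be done.

Use orthonormal coordinates $y=(u,s)$ with $A(u,s)=(\lambda u,\lambda^{-1}s)$, and lift measures on $Y$ to $\R^2$. A \textbf{rectangle of type $(a,b)$}, where $a,b\ge0$, is a set $I\times J$ with $|I|=\lambda^{-b}$ and $|J|=\lambda^{-a}$.

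\begin{definition}\label{def:flat}
Let $(\mu_x)_{x\in X}$ be a Borel family of fully supported probability measures on $Y$ that give no mass to horizontal or vertical lines and satisfy $A_*\mu_x=\mu_{Bx}$. The family is \textbf{$(C_0,\epsilon)$-flat} if there are numbers $\delta_x(a,b)\ge\epsilon(2+a+b)^{-4}$ with the following properties. In (F1)--(F3), $R=I\times J$ has type $(a,b)$, $R'=I'\times J'\subset R$, and $|x-x'|\le\lambda^{-(a+b)/4}$.
\begin{itemize}
\item[(F1)] $\left|\dfrac{\mu_x(R')}{\mu_x(R)}-\dfrac{|R'|}{|R|}\right|\le\epsilon$.
\item[(F2)] $\left|\dfrac{\mu_{x'}(R')}{\mu_x(R)}-\dfrac{\mu_x(I'\times J)}{\mu_x(R)}\,\dfrac{\mu_x(I\times J')}{\mu_x(R)}\right|\le\delta_x(a,b)$.
\item[(F3)] $\delta_{x'}(a',b')\le C_0\,2^{|a-a'|+|b-b'|}\delta_x(a,b)$ for all $a',b'\ge0$.
\item[(F4)] If $a_{m+1}\ge a_m+2$ and $b_{m+1}\ge b_m+2$ for all $m$, then $\sum_m\delta_x(a_m,b_m)\le C_0\epsilon$. The part of the sum with $a_m+b_m\ge n$ tends to $0$ as $n\to\infty$, uniformly in $x$ and in the sequence.
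\end{itemize}
\end{definition}

\begin{theorem}\label{thm:real}
Given $A$, $C_0$, and a $C^1$ neighborhood $\mathcal U$ of $L$, the following holds for all small $\epsilon$. If $(\mu_x)$ is $(C_0,\epsilon)$-flat and $\rd\fm=\rd\mu_x(y)\,\rd x$, then there is a bi-H\"older homeomorphism $h$ of $\T^4$ such that $h_*\fm$ is Lebesgue measure and $hLh^{-1}$ is a $C^1$ diffeomorphism in $\mathcal U$. This diffeomorphism is $C^1$ conjugate to a skew product over $B$.
\end{theorem}

For H\"older Gibbs states on $\T^2$, smooth structures with prescribed data were constructed by Cawley \cite{Caw93}. Theorem \ref{thm:real} does not require the Gibbs property. Its proof uses the gluing method of Reifenberg \cite{Rei60}, in the intrinsic spirit of \cite{CC97}. This is followed by a multiscale version of Moser's argument \cite{Mos65}, related to \cite{RY96}.

\begin{remark}[The mechanism]
Along a fiber orbit we record elements of a finite field. Each is spread over many times, so that no single time has much influence. The recorded symbols are generated along a tree by a Reed--Solomon code, through three-term relations as in Ledrappier's example \cite{Led78}. Any two symbols of a codeword are independent, which gives exponential mixing. On the other hand, the top of the tree carries almost no entropy and determines almost all symbols at the bottom. A multiscale argument in the manner of \cite{Kal82} shows that this contradicts the blowing-up property of Bernoulli processes \cite{MS94}. The base only serves to position the tree.
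\end{remark}

\begin{remark}
We do not decide whether exponential mixing of volume implies the $K$-property, or positive entropy, in class $C^1$. We also leave open whether exponential mixing of all orders implies the Bernoulli property in this class.
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains notation and two probabilistic facts. The measures $\mu_x$ are constructed in \S\ref{sec:measures}. We show that $(L,\fm)$ is exponentially mixing in \S\ref{sec:mixing}, and that it is not Bernoulli in \S\ref{sec:nonB}. Theorem \ref{thm:real} is proved in \S\ref{sec:real}, which can be read independently. In \S\ref{sec:flat} we verify flatness and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $e(\theta)=e^{2\pi i\theta}$, $\lambda_B=(3+\sqrt5)/2$, and $\bw=(1,0)\in\Z^2$. The coordinates of a vector $\zeta$ in the eigenbasis are denoted by $\zeta^u,\zeta^s$. Their product is a nonzero constant multiple of $\zeta_1^2-\zeta_1\zeta_2-\zeta_2^2$. Hence there is $c_0>0$ with
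\begin{equation}\label{eq:norm}
|\zeta^u\zeta^s|\ge c_0\quad(\zeta\in\Z^2\setminus\{0\}),\qquad |\bw^u|,|\bw^s|\ge2c_0 .
\end{equation}

Let $\mathcal P$ be the Adler--Weiss Markov partition of $B$ \cite{AW70}. Its boundary is a finite union of segments. Under Lebesgue measure, the itinerary $(x_t)_{t\in\Z}$ of $x$ is a stationary mixing Markov chain. One state, which we call $0$, returns to itself with probability $\lambda_B^{-1}$. A \textbf{run} is a maximal finite interval of times on which $x_t=0$.

\begin{lemma}\label{lem:runs}
A run of length $\ell$ starts at a given time with probability $p_\ell=c\lambda_B^{-\ell}$. Two such runs start at two given distinct times with probability at most $Cp_\ell^2$. The number of them starting in an interval of length $m$ has variance at most $Cmp_\ell$. Here $c,C$ are absolute constants.
\end{lemma}

\begin{proof}
The first assertion is the Markov property. Runs of length $\ell$ cannot start at times $t<t'\le t+\ell$. For $t'>t+\ell$, the probability is $p_\ell^2(1+O(\vartheta^{t'-t-\ell}))$ with $\vartheta<1$. Summing the covariances gives the last assertion.
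\end{proof}

\begin{lemma}\label{lem:blow}
Let $(\tilde\xi_t)$ be a sliding block code, with finite window, of an i.i.d.\ process. For every $\gamma>0$ there is $\beta>0$ such that the following holds for all long intervals $J$. If a set of words $\mathcal C$ satisfies $\P(\tilde\xi|_J\in\mathcal C)\ge e^{-\beta|J|}$, then with probability at least $0.9$ the word $\tilde\xi|_J$ is within Hamming distance $\gamma|J|$ of $\mathcal C$.
\end{lemma}

\begin{proof}
Let $f$ be the Hamming distance from $\tilde\xi|_J$ to $\mathcal C$. McDiarmid's bounded differences inequality \cite{McD89} gives $\P(|f-\mathbb Ef|\ge\gamma|J|/2)\le2e^{-c\gamma^2|J|}$, where $c$ depends only on the window. If $\beta<c\gamma^2$, the hypothesis forces $\mathbb Ef\le\gamma|J|/2$. A second application gives the claim.
\end{proof}

We now fix the parameters. Let $Q=4^{50}$ and let $q>Q+1$ be a prime. The matrix $A$ is chosen next, after Lemma \ref{lem:marg}. A large integer $k_0$ is chosen last. For $k\ge k_0$ we put
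$$
\Lambda_k=4^k,\quad G_k=Q^k,\quad M_k=2^{\Lambda_k},\quad N_k=M_k^8,\quad E_k=(Q+1)N_k,\quad\sigma_k=(-1)^k .
$$
Thus $N_{k+1}=N_k^4$. Constants denoted by $C$ may depend on $Q,q,\lambda$, but not on $k$, $k_0$, or $x$. Inequalities between the parameters are asserted for $k_0$ large.

\section{Invariant measures}\label{sec:measures}

\subsection{Nodes and registers}

Fix $x\in X$ and an itinerary of $x$. All definitions below commute with the shift.

Choose a run length whose probability $p_\ell$ lies in $[M_k^{-4},\lambda_BM_k^{-4}]$. The starting times of runs of this length are the \textbf{markers} of level $k$. A marker is a \textbf{restart} if there is no other marker of level $k$ among the $M_k^2$ preceding times.

A time $t$ is an \textbf{anchor} of level $k$ if the last restart $\tau\le t$ of level $k$ satisfies $t-\tau=jG_k\le M_k^5$ for an integer $j$, and there is no restart of level $k$ in $(t,t+G_{k+1}]$. Its \textbf{role} is the element of $\{1,\dots,Q\}$ congruent to $j$ modulo $Q$. Anchors of level $k$ are $G_k$-separated, and those with the same role are $G_{k+1}$-separated. The set of anchors of level $k$, together with their roles, is the \textbf{grid} of level $k$.

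A \textbf{node} is an anchor together with its level. A node $v$ of level $k$ with anchor $t$ has cells
$$
I_i(v)=t+\sigma_kiN_k+[0,G_k),\qquad -1\le i\le Q .
$$
For $i\ge1$, a node of level $k-1$ with role $i$ and anchor in $I_i(v)$ is the $i$-th \textbf{child} of $v$. By the separation properties, a node has at most one parent and at most one child of each role. The children lie on the right at even levels and on the left at odd levels. This alternation is used in Lemma \ref{lem:cross}.

A \textbf{site} of type $\ell$ is the midpoint of a run of length $2\ell+1$. Sites of types $2k$ and $2k+1$ have \textbf{level} $k$, and we only consider levels $k\ge k_0$. Writing $k(t)$ for the level of the site $t$, we have that
\begin{equation}\label{eq:isol}
\text{the intervals }[t-2k(t),\,t+2k(t)]\text{ are pairwise disjoint.}
\end{equation}

A \textbf{register} $\rb$ of level $k$ consists of $\Lambda_k^{11}+1+\Lambda_k^{41}$ consecutive sites of one type of that level. The first $\Lambda_k^{11}$ form its left part $\rb^-$, the next is its center, and the rest form its right part $\rb^+$.

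A node $v$ of level $k$ is \textbf{equipped} if, for $i=-1,0$, the cell $I_i(v)$ contains enough sites of type $2k-i$ to form $2^{k-k_0}$ disjoint registers. We form them from the first such sites and call this list the $i$-th \textbf{group} of $v$. These two groups are the registers of $v$. Distinct registers are disjoint.

A node of level $k>k_0$ is \textbf{complete} if it is equipped and has $Q$ equipped children. Then, for $1\le i\le Q$, its $i$-th group is the list of all $2^{k-k_0}$ registers of its $i$-th child.

The \textbf{tree} of $v$ consists of $v$ and, if $v$ is complete, of the trees of its children. We also regard it as a set of sites. By induction, it lies within $E_k$ of the anchor $t$, and the tree of the $i$-th child lies within $N_k/10$ of $t+\sig_k iN_k$.

\subsection{A model with independent angles}

Let $\T=\R/\Z$ and give $\T^\Z$ the Haar measure, with coordinates $\phi_t$. For a register $\rb$ of level $k$, write $\Lambda=\Lambda_k$ and put
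$$
X_\rb=\phi_{\mathrm{center}}+\Lambda^{-5}\sum_{t\in\rb^-}\cos2\pi\phi_t+\Lambda^{-20}\sum_{t\in\rb^+}\cos2\pi\phi_t\ \in\T .
$$
For $j\in\F_q$, let $f_j$ be the convolution of the indicator of $[j/q,(j+1)/q)$ with the Fej\'er kernel of degree $\Lambda^2$. Put
$$\pi^0_j=(q\Lambda)^{-1}+(1-\Lambda^{-1})f_j .$$
Let $\pi_j(\rb)$ be obtained from $\pi^0_j(X_\rb)$ by convolution with the Fej\'er kernel of degree $\Lambda^{75}$ in each noncentral variable.

Then $\pi_j(\rb)$ is a trigonometric polynomial of degree at most $\Lambda^{75}$ in each variable, $\pi_j\ge(q\Lambda)^{-1}$, and $\sum_j\pi_j=1$. Adding $1/q$ to the central angle turns $\pi_j$ into $\pi_{j-1}$.

The Fej\'er kernel of degree $D$ has first absolute moment $O(D^{-1}\log D)$, and $|(\pi_j^0)'|\le C\Lambda^2$. Consequently,
\begin{equation}\label{eq:pi}
\int\sum_j\pi_j(\rb)^2\ge1-\frac C\Lambda,\qquad
\left|\frac{\pi_j(\rb)}{\pi_j^0(X_\rb)}-1\right|\le\Lambda^{-50},\qquad
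|\partial_{\phi_t}\log\pi_j(\rb)|\le C\Lambda^3\varepsilon_t .
\end{equation}
Here $\varepsilon_t$ equals $\Lambda^{-5}$ on $\rb^-$, equals $1$ at the center, and equals $\Lambda^{-20}$ on $\rb^+$.

For three registers, set
$$
\varrho(\rb,\rb',\rb'')=q\sum_{j',j''\in\F_q}\pi_{2j'-j''}(\rb)\,\pi_{j'}(\rb')\,\pi_{j''}(\rb'').
$$
This is a probability density in the angles of $\rb$.

To obtain continuity in $x$, let
$$
\partial_k=\bigcup_{|t|\le E_k}B^{-t}\partial\mathcal P,\qquad\alpha_k(x)=\min\{1,\lambda_B^{2E_k}\operatorname{dist}(x,\partial_k)\}.
$$
For a complete node $v$ of level $k$ with anchor $t$, let $\rb_{i,n}$ be the $n$-th register of its $i$-th group, and let $\alpha_v=\alpha_k(B^tx)$. We define
$$
P_v=\prod_n\prod_{i=1}^Q\big(1-\alpha_v+\alpha_v\,\varrho(\rb_{i,n},\rb_{i-1,n},\rb_{i-2,n})\big).
$$
This is a conditional density for the registers of the children, given those of $v$. Hence a finite product of distinct $P_v$ is a probability density on $\T^\Z$. Each register occurs in at most five of the elementary factors.

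\begin{lemma}\label{lem:pair}
The integral of $P_v$ over all but any two of its $Q+2$ groups equals $1$.
\end{lemma}

\begin{proof}
It suffices to consider one index $n$. With $\chi_m=\sum_je(mj/q)\pi_j$, we have $\chi_0=1$ and
$$\varrho(\rb,\rb',\rb'')=\sum_{m\in\F_q}\chi_m(\rb)\chi_{-2m}(\rb')\chi_m(\rb'').$$
Expand the product over $i$ into terms indexed by $(m_1,\dots,m_Q)$, and put $m_i=0$ for all other $i$. Adding $1/q$ to the central angle in position $i$ multiplies such a term by $e(c_i/q)$, where $c_i=m_i-2m_{i+1}+m_{i+2}$. So the term integrates to zero unless $(c_i)$ is supported on the two retained positions.

We have $\sum c_i=\sum ic_i=0$, and the two positions are distinct modulo $q$. This forces $c=0$, and hence $m=0$.
\end{proof}

We write $|W|$ for the number of integers in a set $W$.

\begin{lemma}\label{lem:marg}
For finite $S\subset\Z$, the marginal density $\rho_S=\rho^x_S$ of $\prod_{v\in\mathcal N}P_v$ on $\T^S$ is the same for all sufficiently large finite sets $\mathcal N$ of complete nodes. It has the following properties.
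\begin{enumerate}[(a)]
\item If $S$ is covered by two intervals of at most $N_k/2$ integers each, it suffices that $\mathcal N$ contain the complete nodes of level less than $k$ whose trees meet $S$.
\item If $W_1,W_2$ are intervals with $|W_i|\le n/(20(Q+1))$, at distance at least $n/2$ from each other, then $\rho_{W_1\cup W_2}=\rho_{W_1}\rho_{W_2}$.
\item There is $K_1>1$, depending only on $Q$ and $q$, such that for every interval $W\ni0$,
$$|\log\rho_W^x-\log\rho_W^{x'}|\le K_1^{|W|}|x-x'| .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be as in (a). Let $v\in\mathcal N$ have maximal level, and suppose that this level is at least $k$. Among the two groups $-1,0$ of $v$ and the trees of its $Q$ children, at most two meet $S$. The factors belonging to the other trees integrate to $1$, from the bottom up. Lemma \ref{lem:pair} then shows that deleting $v$ does not change the marginal.

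In this way we delete all nodes of level at least $k$. Trees that do not meet $S$ also integrate to $1$. This proves (a) and the first assertion.

For (b), take the least $k\ge k_0$ with $N_k\ge n/(10(Q+1))$. No tree of lower level meets both intervals, so (a) applies.

For (c), let $P^x_{k,t}$ be the factor of the complete node of level $k$ anchored at $t$, or $1$ if there is no such node. The existence of this node and the positions of its registers depend only on the itinerary within $E_k$ of $t$. They are therefore locally constant off $B^{-t}\partial_k$, and $\alpha_k(B^tx)$ vanishes on that set. Since $\Lambda_k^{-1}\le\varrho\le q$, the function $\log P^x_{k,t}$ is Lipschitz in $x$ with constant at most $2^kQq\Lambda_k\lambda_B^{2E_k+|t|}$. In particular, it does not depend on the choice of itinerary.

By (a), only pairs $(k,t)$ with $N_k<2|W|$ and $|t|\le|W|+E_k$ are needed. Summing over them gives (c).
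\end{proof}

From now on, $A$ is fixed with $\lambda\ge\max\{4^{200},K_1^{40}\}$.

Let $\osc_t$ denote the largest change of $\log\rho_W$ produced by changing $\phi_t$ alone. It vanishes unless $t$ belongs to a register.

\begin{lemma}\label{lem:osc}
Let $W$ be an interval, and let $t\in W$ belong to a register $\rb$ of level $k$. Then
$$|\partial_{\phi_t}\log\rho_W|\le C\Lambda_k^3\varepsilon_t,\qquad \osc_t\le12k .$$
If at least half of $\rb^-$, or at least half of $\rb^+$, lies outside $W$, then $\osc_t\le C\Lambda_k^{-50}$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:pi} and from $5\log(q\Lambda_k)\le12k$. They hold for the product density, and they pass to its marginals.

For the last bound, write $\Lambda=\Lambda_k$, and let $\Pi$ be the product of the elementary factors that involve $\rb$. Replacing $\pi_j(\rb)$ by $\pi_j^0(X_\rb)$ changes $\Pi$ by a factor $1+O(\Lambda^{-50})$. The result is a positive trigonometric polynomial in $X_\rb$ of degree at most $5\Lambda^2$. Its maximum is at most $(q\Lambda)^5$ times its minimum.

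Integrate over $\Lambda\varepsilon^{-2}/2$ sites outside $W$, all of weight $\varepsilon=\Lambda^{-5}$ or all of weight $\varepsilon=\Lambda^{-20}$. For $1\le|m|\le5\Lambda^2$ we have
$$\left|\int_\T e(m\varepsilon\cos2\pi\phi)\,\rd\phi\right|\le e^{-2\varepsilon^2}.$$
So each nonconstant term is multiplied by a number of modulus at most $e^{-\Lambda}$. Thus, up to a factor $1+O(\Lambda^{-50})$, the integral of $\Pi$ does not depend on the angles of $\rb$.
\end{proof}

\subsection{Riesz products on the fiber}

We now substitute
$$
\phi_t(y)=\bw\cdot A^ty=\bw^u\lambda^tu+\bw^s\lambda^{-t}s\pmod 1,
$$
and write $\rho_W(y)=\rho_W(\phi(y))$. These angles are not independent. However, as in the classical theory of Riesz products \cite{Zyg59}, polynomials of low degree cannot detect this.

The monomial $e(\sum n_t\phi_t)$ has frequency $\zeta(\bn)=\sum n_tA^t\bw$. Call a finitely supported $\bn=(n_t)$ \textbf{admissible} if it is supported on sites and $|n_t|\le10\Lambda_{k(t)}^{75}$. Then $|n_t|\le\lambda^{k(t)/2}$. So \eqref{eq:isol} gives, for every site $\tau$,
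\begin{equation}\label{eq:lac}
\sum_{t<\tau}|n_t|\lambda^t\le\lambda^{\tau-2k(\tau)},\qquad\sum_{t>\tau}|n_t|\lambda^{-t}\le\lambda^{-\tau-2k(\tau)}.
\end{equation}
If $\bn\ne0$, and $t_-\le t_+$ are the extreme points of its support, it follows that
\begin{equation}\label{eq:top}
|\zeta(\bn)^u|\ge c_0\lambda^{t_+},\qquad|\zeta(\bn)^s|\ge c_0\lambda^{-t_-}.
\end{equation}

\begin{lemma}\label{lem:riesz}
As $W\uparrow\Z$, the measures $\rho^x_W(y)\,\rd y$ converge weakly to a probability measure $\mu_x$, and $A_*\mu_x=\mu_{Bx}$. Moreover:
\begin{enumerate}[(a)]
\item The measure $\mu_x$ and the function $\rho^x_{[-a,b]}(y)$ have the same Fourier coefficient at every $\zeta$ with $|\zeta^u|\le c_0\lambda^b$ and $|\zeta^s|\le c_0\lambda^a$.
\item Let $\Phi$ be a trigonometric polynomial in a finite set $S$ of sites, of degree at most $\Lambda_{k(t)}^{75}$ in $\phi_t$. Then $\int\Phi(\phi(y))\,\rd\mu_x=\int_{\T^S}\Phi\rho_S^x$.
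\end{enumerate}
\end{lemma}

\begin{proof}
The degree of $\rho_W$ in $\phi_t$ is at most $5\Lambda_{k(t)}^{75}$. By \eqref{eq:top}, a nonconstant admissible monomial has zero integral over $Y$. Hence $\rho_W$ and $\Phi\rho_W$ have the same integrals over $Y$ as over $\T^\Z$.

If $W'\supset W=[-a,b]$, every monomial of $\rho_{W'}-\rho_W$ involves a site outside $W$. By \eqref{eq:top}, its frequency lies outside the box in (a). This proves the convergence, (a), and (b). The equivariance follows from $\phi_t(Ay)=\phi_{t+1}(y)$.
\end{proof}

By Lemma \ref{lem:marg}(c), $\mu_x$ depends continuously on $x$. So $\rd\fm=\rd\mu_x\,\rd x$ is an $L$-invariant probability measure.

\section{Exponential mixing}\label{sec:mixing}

\begin{lemma}\label{lem:fourier}
Let $\kappa=1/(200(Q+1))$. For all large $n$, all $x$, and all $\zeta,\zeta'\in\Z^2$ of norm at most $\lambda^{\kappa n}$,
$$\hat\mu_x(\zeta+A^n\zeta')=\hat\mu_x(\zeta)\,\hat\mu_x(A^n\zeta').$$
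\end{lemma}

\begin{proof}
By Lemma \ref{lem:riesz}(a), we may replace $\mu_x$ by $\rho_W$ with $W=[-n,2n]$. By Lemma \ref{lem:marg}(a), $\rho_W$ involves only levels with $N_k<2|W|$. So its monomials belong to the set $\mathcal A$ of multi-indices that are supported on the sites of $W$ and satisfy $|n_t|\le\min\{n,5\Lambda_{k(t)}^{75}\}$. By \eqref{eq:top}, the map $\bn\mapsto\zeta(\bn)$ is injective on $\mathcal A$.

Suppose that $\bn\in\mathcal A$ and $\zeta(\bn)=\zeta+A^n\zeta'$. We claim that $\bn$ is supported in $W_1\cup W_2$, where $W_1=[-3\kappa n,3\kappa n]$ and $W_2=n+W_1$. By \eqref{eq:top}, it suffices to exclude a site $\tau$ between these intervals with $n_\tau\ne0$.

Given such a site, put
$$
v_-=\sum_{t<\tau}n_tA^t\bw-\zeta,\qquad v_+=\sum_{t>\tau}n_tA^t\bw-A^n\zeta' .
$$
Then $v_-+n_\tau A^\tau\bw+v_+=0$. Let $\eta=\lambda^{-2\kappa n}+\lambda^{-2k(\tau)}$. By \eqref{eq:lac}, we have $|v_-^u|\le\eta\lambda^\tau$ and $|v_+^s|\le\eta\lambda^{-\tau}$. Therefore $|v_-^s|\le2|n_\tau|\lambda^{-\tau}$, and
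$$
|v_-^uv_-^s|\le2|n_\tau|\eta\le2n\lambda^{-2\kappa n}+2\lambda^{-k_0}<c_0 .
$$
By \eqref{eq:norm}, $v_-=0$. Symmetrically $v_+=0$, which contradicts $n_\tau\ne0$. This proves the claim.

Write $\bn=\bn_1+\bn_2$ with $\bn_i$ supported in $W_i$. The integer vector
$$v=\zeta(\bn_1)-\zeta=A^n\zeta'-\zeta(\bn_2)$$
satisfies $|v^uv^s|\le Cn^2\lambda^{(6\kappa-1)n}$, so it vanishes. Thus every representation of $\zeta+A^n\zeta'$ is the sum of a representation of $\zeta$ in $W_1$ and one of $A^n\zeta'$ in $W_2$.

Taking $\zeta'=0$ or $\zeta=0$, we see that representations of $\zeta$ and of $A^n\zeta'$ are always supported in $W_1$ and $W_2$, respectively. The lemma now follows from $\rho_{W_1\cup W_2}=\rho_{W_1}\rho_{W_2}$, which holds by Lemma \ref{lem:marg}(b).
\end{proof}

\begin{proposition}\label{prop:mix}
The map $L$ is exponentially mixing for $\fm$.
\end{proposition}

\begin{proof}
Let $\Phi,\Psi$ have $C^\theta$ norm at most $1$, and put $\bar\Phi(x)=\int\Phi(x,\cdot)\,\rd\mu_x$. The Fej\'er means of degree $D$ in $y$ approximate $\Phi$ and $\Psi$ uniformly within $C_\theta D^{-\theta/2}$. Taking $D=\lfloor\lambda^{\kappa n}/2\rfloor$ and using Lemma \ref{lem:fourier}, we get
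$$
\int\Phi\cdot\Psi\circ L^n\,\rd\fm=\int\bar\Phi\cdot\bar\Psi\circ B^n\,\rd x+O(\lambda^{-\theta\kappa n/2}).
$$
The same approximation, together with Lemmas \ref{lem:riesz}(a) and \ref{lem:marg}(c), gives
$$
|\bar\Phi(x)-\bar\Phi(x')|\le C_\theta\lambda^{-\theta b/2}+CK_1^{2b+1}|x-x'|\qquad\text{for every }b\ge0 .
$$
Optimizing in $b$ shows that $\bar\Phi$ and $\bar\Psi$ are H\"older, with exponent and norm depending only on $\theta$. We conclude by the exponential mixing of $B$.
\end{proof}

\section{Failure of the Bernoulli property}\label{sec:nonB}

\subsection{Labels}

Take the product of $(L,\fm)$ with an auxiliary i.i.d.\ process. Given $(x,y)$, we use this process to assign to each register $\rb$, independently and shift-equivariantly, the value $j\in\F_q$ with probability $\pi_j(\rb)(\phi(y))$. By Lemma \ref{lem:riesz}(b), the law of finitely many of these values, given $x$, can be computed in the model on $\T^\Z$.

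The \textbf{label} of an equipped node is the pair $(z',z'')$ of vectors of values in its groups $-1$ and $0$. Unequipped nodes receive independent uniform labels of the same format. For $1\le i\le Q$, let
$$\Gamma_i(z',z'')=(i+1)z''-iz' .$$
This linear map is surjective. A node of role $i$ is \textbf{good} if it has a parent and its label is $\Gamma_i$ of the label of that parent.

\begin{lemma}\label{lem:good}
An interval of $G_k$ consecutive times contains an anchor of level $k$ with probability at least $1-C/M_k$. It contains the anchor of a node of level $k$ that is not good with probability at most $C2^{-k}$.
\end{lemma}

\begin{proof}
Fix a time $t$. By Lemma \ref{lem:runs}, each of the following events has probability at most $C/M_k$:
\begin{itemize}
\item there is a marker of level $k$ within $5G_{k+1}$ of $t$;
\item there is no such marker in $[t-M_k^5/2,t]$;
\item some marker in that interval is not a restart.
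\end{itemize}
Outside these events, the grid of level $k$ within $3G_{k+1}$ of $t$ is a full progression of step $G_k$ with cyclically increasing roles. This proves the first assertion.

Next, an interval of length $G_k/2$ contains on average at least $c\Lambda_k^{47}$ sites of each type of level $k$, because $\lambda_B^4<4^3$. A group needs fewer than $\Lambda_k^{42}$ sites. By Chebyshev's inequality, the interval has too few sites with probability at most $C\Lambda_k^{-47}$.

We apply these two estimates at levels $k$ and $k+1$, at a bounded number of deterministic locations. We also use $\operatorname{Leb}\{\alpha_{k+1}<1\}\le C\lambda_B^{-E_{k+1}}$. It follows that, outside an event of probability $C/\Lambda_k$, a node anchored in the given interval has a complete parent $v$ with $\alpha_v=1$.

Fix such an $x$. By Lemma \ref{lem:marg}(a), the groups of $v$ have joint density $P_v$. By Lemma \ref{lem:pair}, the registers $\rb_{i,n},\rb_{i-1,n},\rb_{i-2,n}$ therefore have joint density $\varrho$. Their values $j,j',j''$ satisfy $j=2j'-j''$ with probability
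$$
\frac1q\int\varrho^2\ \ge\ q\sum_{j',j''}\int\pi_{2j'-j''}^2\int\pi_{j'}^2\int\pi_{j''}^2\ \ge\ 1-\frac C{\Lambda_k}.
$$
Here we used \eqref{eq:pi} and the fact that $\int\pi_j^2$ does not depend on $j$. There are at most $2^kQ$ such relations. If all of them hold, every child of $v$ is good.
\end{proof}

\subsection{Patterns and matching}

A \textbf{pattern} of level $k$ is a $G_k$-separated set of times, each carrying a label of level $k$. Given such a pattern $z$ and a grid $g$ of level $k-1$, let $z/g$ be the following pattern of level $k-1$. Its times are the anchors of $g$ that have a parent among the times of $z$. Their labels are obtained from the labels of the parents by the maps $\Gamma_i$.

Let $\cD(z)$ be the set of all patterns of level $k_0$ obtained from $z$ by repeating this operation with arbitrary grids. We regard these patterns as sequences, with a blank symbol at the unused times. Their restrictions to an interval $J$ depend only on the restriction of $z$ to the $E_k$-neighborhood $J^+$ of $J$. Let $\agr_J(\xi,\xi')$ be the number of $t\in J$ at which $\xi_t=\xi'_t$ and this symbol is not blank.

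Put
$$G=G_{k_0},\qquad \ell_k=N_{k+1}/4,\qquad \theta_k=\tfrac34-2^{k_0-k-2},\qquad c_k=2^{-k^3}.$$

\begin{lemma}\label{lem:kal}
Let $|J|=\ell_k$, and let $z$ be a pattern of level $k$. Let $z'$ be a pattern of level $k$ with fixed times, whose labels in $J^+$ are independent and uniform. Let $\xi'\in\cD(z')$ be obtained using fixed grids. Then
$$
\P\big(\agr_J(\xi,\xi')\ge\theta_k\ell_k/G\ \text{ for some }\xi\in\cD(z)\big)\le e^{-c_k\ell_k}.
$$
\end{lemma}

\begin{proof}
For $k=k_0$, we have $\cD(z)=\{z\}$. There are at most $\ell_k/G$ independent trials, each succeeding with probability $q^{-2}$. So the probability is at most $(2/q)^{\ell_k/G}\le e^{-c_k\ell_k}$.

Let $k>k_0$, and divide $J$ into $\nu=\ell_k/\ell_{k-1}$ intervals $J'$ of length $\ell_{k-1}=N_k/4$. Let $\mathcal E_{J'}$ be the event that $\agr_{J'}(\xi,\xi')\ge\theta_{k-1}\ell_{k-1}/G$ for some $\xi\in\cD(z)$.

The $E_{k-1}$-neighborhood of $J'$ has length at most $N_k/2$. It therefore contains at most one child of each time of $z'$. So the labels of level $k-1$ derived from $z'$ are independent and uniform there.

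On this neighborhood, a grid of level $k-1$ is determined by an $M_{k-1}^2$-separated set of restarts in an interval of length $4\ell_{k-1}$. There are at most $\exp(\ell_{k-1}/M_{k-1})$ such sets. Applying the induction hypothesis to each possible $z/g$, we obtain
$$\P(\mathcal E_{J'})\le e^{-c_{k-1}\ell_{k-1}/2}.$$

The event $\mathcal E_{J'}$ depends only on the labels of $z'$ within $E_k$ of $J'$. Hence the intervals split into $10(Q+1)$ classes, and the events within each class are independent.

We always have $\agr_{J'}\le\ell_{k-1}/G$, and $\theta_k-\theta_{k-1}\ge2^{-k}$. So the event in the lemma forces at least $2^{-k}\nu$ of the $\mathcal E_{J'}$ to occur. Its probability is at most
$$
2^\nu\exp\left(-\frac{2^{-k}c_{k-1}\ell_k}{20(Q+1)}\right)\le e^{-c_k\ell_k}.\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:nonB}
The system $(L,\fm)$ is not Bernoulli.
\end{proposition}

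\begin{proof}
Let $z^{(k)}$ be the actual pattern of anchors and labels of level $k$, and let $\xi=z^{(k_0)}$. This is a stationary process with finitely many values. Let $\xi^{(k)}\in\cD(z^{(k)})$ be obtained using the actual grids.

If $\xi_t\ne\xi_t^{(k)}$, then the node of level $k_0$ at $t$, or one of its ancestors, is not good. A node of level $j$ has at most $G_j/G$ descendants of level $k_0$. So Lemma \ref{lem:good} gives, uniformly in $k$,
$$
\P(\xi_0\ne\xi_0^{(k)})\le C2^{-k_0}/G,\qquad\P(\xi_0\text{ is not blank})\ge(1-C2^{-k_0})/G .
$$

Suppose that $(L,\fm)$ is Bernoulli. Then $\xi$ is a factor of an i.i.d.\ process. Hence there is a sliding block code $\tilde\xi$, with finite window, such that $\P(\tilde\xi_0\ne\xi_0)\le2^{-k_0}/G$.

Let $|J|=\ell=\ell_k$, where $k$ is large. Consider the event that, on $J$, the word $\xi^{(k)}$ has at least $0.95\,\ell/G$ nonblank symbols and differs from $\tilde\xi$ in at most $0.05\,\ell/G$ places. Call this event $\mathcal E$. By Markov's inequality, $\P(\mathcal E)\ge3/4$.

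The restriction of $z^{(k)}$ to $J^+$ takes at most
$$\big(1+G_kq^{2^{k+1}}\big)^{2\ell/G_k}=e^{\beta_k\ell}$$
values, and $\beta_k\to0$. So for some fixed pattern $z$, the word $\tilde\xi|_J$ is within $0.05\,\ell/G$ of $\cD(z)|_J$ with probability at least $\frac12e^{-\beta_k\ell}$. By Lemma \ref{lem:blow}, it is within $0.1\,\ell/G$ of that set with probability at least $0.9$. Intersecting with $\mathcal E$, we find
$$
\P\big(\agr_J(\xi'',\xi^{(k)})\ge0.8\,\ell/G\ \text{ for some }\xi''\in\cD(z)\big)\ge\tfrac12 .
$$

On the other hand, the registers of the nodes of level $k$ anchored in $J^+$ lie in an interval of length less than $N_{k+1}/2$. By Lemma \ref{lem:marg}(a), the labels of these nodes are independent and uniform given $x$. Applying Lemma \ref{lem:kal} conditionally on $x$, we bound the same probability by $e^{-c_k\ell_k}$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:real}}\label{sec:real}

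In this section, $(\mu_x)$ is any $(C_0,\epsilon)$-flat family. Constants $C$ and $O(\cdot)$ depend only on $C_0$ and $\lambda$. Those with a subscript $r$ may also depend on a small number $r\le\lambda^{-3}$, which is fixed in Lemma \ref{lem:glue}. The number $\epsilon$ is chosen after $r$. We work $\Z^4$-equivariantly on $\R^4$, with the maximum norm in the coordinates $(x,u,s)$.

\subsection{Charts defined by mass}

For $p=(x,u,s)$ and $m\ge10$, we define rectangles $R_m(p)=I_m\times J_m$ centered at $(u,s)$. The first is the square of side $2r^{10}$. The others are determined by
\begin{equation}\label{eq:rec}
\mu_x(I_{m+1}\times J_m)=\mu_x(I_m\times J_{m+1})=r\,\mu_x(R_m).
\end{equation}
By (F1), each side is multiplied by $r+O(\epsilon)$ at each step. So the half-sides lie between $r^{1.1m}$ and $r^{0.9m}$.

Let $\cB_m(p)=\{|x'-x|\le r^m\}\times R_m(p)$. Let $\delta_m(p)=\delta_x(a,b)$, where $(a,b)$ is the type of $R_m(p)$. By (F3), (F4), and $\lambda\ge4^{200}$,
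\begin{equation}\label{eq:delta}
\delta_j(p)\le Cr^{-|j-m|/10}\delta_m(p),\qquad\sum_m\delta_m(p)\le C\epsilon ,
\end{equation}
and the series converges uniformly in $p$.

Define a chart, counting masses with a sign according to orientation:
$$
\psi_{p,m}(x',u',s')=\left(\frac{x'-x}{r^m},\ \frac{2\mu_x([u,u']\times J_m)}{\mu_x(R_m)},\ \frac{2\mu_x(I_m\times[s,s'])}{\mu_x(R_m)}\right).
$$
Let $K\le r^{-2}$. By (F1), on the dilate $K\cB_m(p)$ this chart is $O_K(\epsilon)$-close to the affine map that sends $\cB_m(p)$ to $[-1,1]^4$.

Let $\psi'$ be another chart of this form. We allow its base component to be any affine function of the base variable. Its fiber components are built from $\mu_{x'}$ and a rectangle $R'$. Suppose that $|x'-x|\le Kr^m$, and that each of $R'$ and $R_m(p)$ lies in the $K$-dilate of the other. Then
\begin{equation}\label{eq:trans}
\psi'=S\,\psi_{p,m}+\text{const}+O_K(\delta_m(p))\qquad\text{on }K\cB_m(p),
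\end{equation}
where $S$ is block diagonal with a diagonal fiber block. To see this, apply (F2) to $KR_m(p)$, which is allowed because $Kr^m\le r^{0.55m}$. Up to the stated error, the fiber components of both charts are affine functions of the two marginal distribution functions of $\mu_x$ on that rectangle. The denominators are bounded below by (F1).

\begin{lemma}\label{lem:charts}
The charts have the following properties.
\begin{enumerate}[(i)]
\item $\psi_{p,m}=r\,\psi_{p,m+1}+O_r(\delta_m(p))$ on $\cB_m(p)$.
\item If $p'\in20\cB_m(p)$, then corresponding sides of $R_m(p')$ and $R_m(p)$ have ratio in $[0.9,1.1]$, and $\delta_m(p')\le C\delta_m(p)$.
\item $\psi_{Lp,m}\circ L=S_m(p)\psi_{p,m}+O(\delta_m(p))$ on $\cB_m(p)$. The matrices $S_m(p)$ converge uniformly to a matrix $S(p)=L+O_r(\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{eq:trans} and \eqref{eq:rec}.

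For (ii), note that $p'\in20\cB_j(p)$ for all $j\le m$. We compare the sides by induction on $j$. Suppose that their ratios lie in $[0.9,1.1]$ up to step $j$. Then they lie in $[1/2,2]$ at step $j+1$. So \eqref{eq:trans} gives, for $i\le j+1$,
$$\psi_{p',i}=S_i\psi_{p,i}+\text{const}+O(\delta_i(p)).$$
Compare consecutive formulas on $\cB_{i+1}(p)$, using (i) at $p$ and at $p'$. Since $\psi_{p,i+1}$ maps this box nearly onto $[-1,1]^4$, we obtain
$$S_{i+1}=S_i+O_r(\delta_i(p)+\delta_i(p')).$$
Now $S_{10}=\mathrm{Id}+O(\epsilon)$, so \eqref{eq:delta} gives $S_{j+1}=\mathrm{Id}+O_r(\epsilon)$. The diagonal entries of $S_{j+1}$ are the ratios of the sides, up to $O(\epsilon)$. This closes the induction. The bound on $\delta_m(p')$ then follows from (F3).

For (iii), the equivariance of $(\mu_x)$ shows that $\psi_{Lp,j}\circ L$ is a chart built from $\mu_x$ and $A^{-1}R_j(Lp)$. The same induction applies, starting from $S_{10}=L+O(\epsilon)$. It gives $S_{j+1}=S_j+O_r(\delta_j(p)+\delta_j(Lp))$, and \eqref{eq:delta} gives uniform convergence.
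\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
There are a bi-H\"older homeomorphism $H$ of $\T^4$ that preserves the coordinate $x$, and matrices $T_m(p)$, such that
\begin{equation}\label{eq:H}
H(p')=H(p)+r^mT_m(p)\psi_{p,m}(p')+O_r(\delta_m(p)r^m)\qquad\text{for }p'\in10\cB_m(p).
\end{equation}
The $T_m$ converge uniformly to a limit $T$. Both $H$ and the $T_m$ are $O_r(\epsilon)$-close to the identity.
\end{lemma}

\begin{proof}
We construct continuous maps $H_m$ and matrices $T_m(p)$, all preserving the base coordinate. Writing $\Theta_{p}=H_m(p)+r^mT_m(p)\psi_{p,m}$, we require
\begin{equation}\label{eq:ind}
|H_m-\Theta_p|\le C_*\delta_m(p)r^m\qquad\text{on }10\cB_m(p).
\end{equation}
Since $\delta_{10}\ge\epsilon/C_r$, this holds for $H_{10}=\mathrm{id}$ and $T_{10}=\mathrm{Id}$ if $C_*$ is large in terms of $r$.

Given $H_m$, choose a maximal periodic set $\{p_i\}$ for which the boxes $\frac14\cB_m(p_i)$ are disjoint. By Lemma \ref{lem:charts}(ii), the boxes $\frac34\cB_m(p_i)$ cover $\R^4$. Fix a smooth $\chi\ge0$, supported in $(-2,2)^4$ and equal to $1$ on $[-1,1]^4$. Put
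$$
\varphi_i=\frac{\chi(\psi_{p_i,m})}{\sum_j\chi(\psi_{p_j,m})},\qquad H_{m+1}=\sum_i\varphi_i\Theta_{p_i}.
$$

Fix $p$, and write $\psi=\psi_{p,m}$ and $\delta=\delta_m(p)$. Only boundedly many $\varphi_i$ are nonzero on $\cB_m(p)$, and for each of them $\cB_m(p)\subset10\cB_m(p_i)$. By \eqref{eq:trans}, on $\cB_m(p)$ we have
$$\Theta_{p_i}-\Theta_p=r^ml_i(\psi)+O(\delta r^m),$$
with $l_i$ affine. By \eqref{eq:ind} at $p$ and at $p_i$, the coefficients of $l_i$ are $O(C_*\delta)$.

Again by \eqref{eq:trans}, when $\psi$ lies in a fixed neighborhood of $0$ we have $\varphi_i=\tilde\varphi_i(\psi)+O(\delta)$, where $\|\tilde\varphi_i\|_{C^2}\le C$. We may assume that $C_*\delta\le1$. Then, in the same region,
$$
H_{m+1}=\Theta_p+r^m\mathcal G(\psi)+O(\delta r^m),\qquad\mathcal G=\sum_i\tilde\varphi_il_i,\qquad\|\mathcal G\|_{C^2}\le CC_*\delta .
$$

Set $T_{m+1}(p)=T_m(p)+D\mathcal G(0)$. On $10\cB_{m+1}(p)$ we have $|\psi|\le11r$. By Taylor's formula, Lemma \ref{lem:charts}(i), and \eqref{eq:delta}, the error in \eqref{eq:ind} at step $m+1$ is at most
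$$
(CrC_*+C_r)\,\delta_m(p)\,r^{m+1}\le(Cr^{9/10}C_*+C_r)\,\delta_{m+1}(p)\,r^{m+1}.
$$
Choose $r$ so that $Cr^{9/10}\le1/2$, then $C_*\ge2C_r$, and then $\epsilon$. This closes the induction.

We have $|T_{m+1}-T_m|\le C_r\delta_m$ and $|H_{m+1}-H_m|\le C_r\delta_mr^m$. So both sequences stay $O_r(\epsilon)$-close to the identity and converge uniformly. Let $H=\lim H_m$. By \eqref{eq:delta} and Lemma \ref{lem:charts}(ii), $|H-H_m|\le C_r\delta_m(p)r^m$ on $10\cB_m(p)$. This gives \eqref{eq:H}.

If $p'\in\cB_m(p)\setminus\cB_{m+1}(p)$, then
\begin{equation}\label{eq:biH}
r^{1.1(m+1)}\le|p-p'|\le r^{0.9m},\qquad r^{m+1}/2\le|H(p)-H(p')|\le2r^m .
\end{equation}
If $p'\notin\cB_{10}(p)$, then $|H(p)-H(p')|\ge r^{10}/2$, because $H$ is close to the identity. Hence $H$ is injective. By invariance of domain it is a homeomorphism, and it is bi-H\"older by \eqref{eq:biH}.
\end{proof}

Let $F_0=HLH^{-1}$. This is a skew product over $B$. Take $p'\in\cB_{m+1}(p)\setminus\cB_{m+2}(p)$, and put $z=H(p)$ and $z'=H(p')$. Apply \eqref{eq:H} at $p$ and at $Lp$, together with Lemma \ref{lem:charts}(iii). This gives
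$$
F_0(z')-F_0(z)=T(Lp)S(p)T(p)^{-1}(z'-z)+o(r^m),
$$
uniformly in $p$. By \eqref{eq:biH}, the error is $o(|z'-z|)$. So $F_0$ is uniformly differentiable, and hence $C^1$. It is $O_r(\epsilon)$-close to $L$ in the $C^1$ topology.

\subsection{Correcting the volume}

Let $\nu=H_*\fm$. It remains to find a $C^1$ diffeomorphism $g$, $O_r(\epsilon)$-close to the identity, that carries Lebesgue measure to $\nu$. Then $h=g^{-1}H$ proves the theorem.

Let $\Phi$ be a fixed smooth function supported in the unit ball, and put $\Phi_\tau=\tau^{-4}\Phi(\cdot/\tau)$. We claim that if $r^{m+1}<\tau\le r^m$ and $|z-H(p)|\le r^m$, then
\begin{equation}\label{eq:vol}
\nu*\Phi_\tau(z)=\varkappa_m(p)\left(\int\Phi+O_{r,\Phi}(\delta_m(p))\right),\qquad\varkappa_m(p)=\frac{\mu_x(R_m(p))}{4r^{2m}\det T_m(p)} .
\end{equation}
Indeed, by \eqref{eq:H}, the image of $10\cB_m(p)$ contains the ball of radius $5r^m$ around $H(p)$. On that box, we may replace $H$ by the right side of \eqref{eq:H}. By (F2), the image of $\fm$ under $\psi_{p,m}$ gives each coordinate box in this region the mass
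$$\tfrac14r^{2m}\mu_x(R_m)\,(\text{volume}+O(\delta_m(p))).$$
Integration by parts then yields \eqref{eq:vol}.

By (F2) and \eqref{eq:rec}, $\varkappa_{m+1}=\varkappa_m(1+O_r(\delta_m))$. Now take $\Phi$ even and nonnegative, with integral $1$. Put $f_\tau=\nu*\Phi_\tau$ and $\tau_0=r^{10}$. Applying \eqref{eq:vol} to $\Phi$ and to its derivatives, we see that $f_{\tau_0}$ is $O_r(\epsilon)$-close in $C^2$ to its mean value $1$. Hence $\varkappa_m$ and $f_\tau$ equal $1+O_r(\epsilon)$ for all $m\ge10$ and $\tau\le\tau_0$.

We have
$$\partial_\tau f_\tau+\operatorname{div}(f_\tau v_\tau)=0,\qquad\text{where } v_\tau=f_\tau^{-1}\,\nu*(z\Phi)_\tau .$$
The kernel $z\Phi$ and all derivatives of $\Phi$ and $z\Phi$ have integral zero. So, in the range of \eqref{eq:vol},
$$|v_\tau(z)|\le C_r\delta_m(p),\qquad|Dv_\tau(z)|\le C_r\delta_m(p)/\tau .$$

Let $g_\tau$ be the flow of $v$ from time $\tau_0$ to time $\tau$. It carries $f_{\tau_0}\,\rd z$ to $f_\tau\,\rd z$. As $\tau\to0$, each trajectory converges to a point $H(p)$, and at time $\tau$ it is within $C_r\epsilon\tau$ of that point. Hence, along the trajectory,
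$$\int_0^{r^m}|Dv_\tau|\,\rd\tau\le C_r\sum_{j\ge m}\delta_j(p).$$
By \eqref{eq:delta}, the maps $g_\tau$ converge in $C^1$ to a diffeomorphism that is $O_r(\epsilon)$-close to the identity. It carries $f_{\tau_0}\,\rd z$ to $\nu$. We compose it with Moser's diffeomorphism \cite{Mos65} from Lebesgue measure to $f_{\tau_0}\,\rd z$, which is also $O_r(\epsilon)$-close to the identity in $C^1$. This gives $g$ and completes the proof of Theorem \ref{thm:real}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:flat}

We return to the measures of \S\ref{sec:measures}. We will show that they are $(C_0,\epsilon)$-flat with $\epsilon=4^{-k_0}$ and with $C_0$ independent of $k_0$.

\subsection{Masses of rectangles}

\begin{lemma}\label{lem:slow}
Let $W=[-a,b]$, $y=(u,s)$, and $y'=(u',s')$. Put $U=\lambda^b|u-u'|$ and $V=\lambda^a|s-s'|$. Then
$$\rho_W(y')\le2(1+U)^{1/10}(1+V)^{1/10}\rho_W(y).$$
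If $U,V\le\lambda^{k_0}$, then $\rho_W(y')=(1+O(\epsilon^2))\rho_W(y)$.
\end{lemma}

\begin{proof}
We treat a displacement in $u$; a displacement in $s$ is symmetric. Let $U\le\lambda^T$ with $T\ge0$. For a site $t\in W$ of level $k$, put $j=b-t$. The angle $\phi_t$ moves by at most $\lambda^{T-j}$. We bound its contribution to the change of $\log\rho_W$ by Lemma \ref{lem:osc}.

If $j<2k$, then $t$ is the last site of $W$, by \eqref{eq:isol}. Either $t$ is not a center, or the right part of its register lies outside $W$. In both cases it contributes at most $C\Lambda_k^{-2}\le C\epsilon^2$.

If $j\ge\max\{2k,2T\}$, it contributes at most $C\Lambda_k^3\lambda^{-j/2}\le\lambda^{-j/4}$. The sum of these contributions is $O(\epsilon^2)$.

If $2k\le j<2T$, it contributes at most $12k$. The intervals \eqref{eq:isol} of these sites are disjoint subsets of $[b-4T,b]$. So their total contribution is at most $12T\le\frac1{10}\log\lambda^T$. There are no such sites if $T\le k_0$.
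\end{proof}

\begin{lemma}\label{lem:approx}
Let $R$ have type $(a,b)$, let $d\ge0$, and let $W=[-a-d,b+d]$. For every rectangle $R'\subset R$,
$$\left|\mu_x(R')-\int_{R'}\rho_W\,\rd y\right|\le C\lambda^{-d/2}\int_R\rho_W\,\rd y .$$
\end{lemma}

\begin{proof}
Rescale $u$ by $\lambda^{b+d}$ and $s$ by $\lambda^{a+d}$, and multiply the measures by the Jacobian. Then $R$ becomes a square of side $\lambda^d$, with center $y_0$.

Fix a Schwartz function $\mathsf K\ge0$ of integral $1$, positive on $[-1,1]^2$, whose Fourier transform is supported in $(-c_0,c_0)^2$. By Lemma \ref{lem:riesz}(a), $\mu_x*\mathsf K=\rho_W*\mathsf K$. By Lemma \ref{lem:slow}, this is at most $C\rho_W$. So a unit square at $y$ has $\mu_x$-mass at most $C\rho_W(y)$.

The two measures give the same integral to $1_{R'}*\mathsf K$, and
$$|1_{R'}-1_{R'}*\mathsf K|\le C(1+\operatorname{dist}(\cdot,\partial R'))^{-10}.$$
By Lemma \ref{lem:slow}, the left side in the statement is therefore at most $C\lambda^{d+d/5}\rho_W(y_0)$. The same lemma gives $\int_R\rho_W\ge C^{-1}\lambda^{2d-d/5}\rho_W(y_0)$.
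\end{proof}

Letting $d\to\infty$, we see that $\mu_x$ has full support and gives no mass to horizontal or vertical lines. Taking $d=k_0$ and using the second part of Lemma \ref{lem:slow}, we obtain (F1).

From now on, for a type $(a,b)$, we put
$$
n=a+b,\quad d=k_0+8\log_\lambda(2+n),\quad W=[-a-d,b+d],\quad\beta(n)=\epsilon(2+n)^{-4}.
$$
The relative error in Lemma \ref{lem:approx} is then at most $\beta(n)/10$.

If $|W|\le N_{k_0+1}/2$, then $\rho^x_W=1$ for every $x$, by Lemma \ref{lem:marg}(a). Otherwise $n\ge N_{k_0}$ and $d\le n/100$. In that case, Lemma \ref{lem:marg}(c) and the choice of $\lambda$ give $|\log\rho^x_W-\log\rho_W^{x'}|\le\lambda^{-n/10}$ whenever $|x-x'|\le\lambda^{-n/5}$. In both cases,
\begin{equation}\label{eq:cont}
|\mu_{x'}(R')-\mu_x(R')|\le\beta(n)\mu_x(R)\qquad\text{if }|x-x'|\le\lambda^{-n/5}.
\end{equation}

\subsection{Deviation from a product}

Let $\omega_x(a,b)$ be the supremum of the left side of (F2), with $x'=x$, over all $R$ of type $(a,b)$ and all $R'\subset R$. By (F1), $\omega_x\le3\epsilon$.

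\begin{lemma}\label{lem:cross}
Suppose that $a_m$ and $b_m$ both increase by at least $1$ at each step, and let $n_m=a_m+b_m$. For every $n_*\ge0$,
$$
\sum_{n_m\ge n_*}\omega_x(a_m,b_m)\le C\sum_{n_m\ge n_*}\beta(n_m)+C\sum_{k\ge k_0,\ N_{k+1}>n_*}\Lambda_k^{-3}.
$$
\end{lemma}

\begin{proof}
If $\rho_W=1$, then $\omega_x(a,b)\le C\beta(n)$. Otherwise, let $k\ge k_0$ satisfy $N_k\le n<N_{k+1}$. Then $d\le C\Lambda_k$, and $\rho_W$ involves only nodes of level at most $k+1$.

\smallskip
\emph{Step 1: reduction to pairs of sites.}
Call $[-a-d,-a+d]$ the left edge and $[b-d,b+d]$ the right edge. On $R$, moving $u$ changes $\phi_t$ by at most $\lambda^{t-b}$, and moving $s$ changes it by at most $\lambda^{-t-a}$.

We freeze $u$ in all angles outside the right edge, and $s$ in all angles outside the left edge. By Lemma \ref{lem:osc}, this changes $\log\rho_W$ on $R$ by at most $C\Lambda_k^3\lambda^{-d}\le\beta(n)$.

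Let $c(t,t')$ be the largest modulus of a mixed second difference of $\log\rho_W$ in the variables $\phi_t,\phi_{t'}$. By telescoping, the frozen function differs from the sum of a function of $u$ and a function of $s$ by at most
$$\Sigma(a,b)=\sum_{t\in\text{left edge}}\ \sum_{t'\in\text{right edge}}c(t,t').$$
Lemma \ref{lem:approx} now gives $\omega_x(a,b)\le C\beta(n)+C\Sigma(a,b)$. It remains to show that the sum of $\Sigma(a_m,b_m)$, over the indices with $N_k\le n_m<N_{k+1}$, is at most $C\Lambda_k^{-3}$.

\smallskip
\emph{Step 2: low levels do not contribute.}
Let $t$ be a site in the left edge that belongs to a register of level at most $k-3$. Choose $j\in\{k-2,k-1\}$ with $\sigma_j=-1$.

Suppose that $t$ lies in the tree of a node $v$ of level $j$. The registers of $v$ itself lie to the right of $t$, within distance $2E_j<n/10$. So they lie in $W$. The other sites of this tree occur in no factor from outside the tree. Hence $\rho_W$ is the product of a function of the sites of this tree and a function that does not depend on $\phi_t$.

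If $t$ lies in no tree of level $j$, the same holds for the maximal tree containing $t$. In both cases the tree does not reach the right edge, so $c(t,t')=0$. The same argument, with $\sigma_j=1$, applies to a site $t'$ of level at most $k-3$ in the right edge.

\smallskip
\emph{Step 3: localization.}
Thus $c(t,t')\ne0$ requires that $t$ and $t'$ have levels in $[k-2,k+1]$ and lie in a common tree of level at most $k+1$. In that case $t'-t$, and hence $n$, is within $CG_k$ of one of the numbers
$$\sum_{j=k-2}^{k+1}i_jN_j,\qquad|i_j|\le2Q .$$
There are at most $C$ such numbers. Since $a_m$ and $b_m$ both increase, the left edges with $\Sigma(a_m,b_m)\ne0$ are covered by $C$ intervals of length $CG_k$. These intervals meet at most $C2^k$ registers of levels in $[k-2,k+1]$.

Each site lies in the left edge for at most $C\Lambda_k$ indices $m$. Each time, it is paired with at most $C\Lambda_k$ sites $t'$.

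\smallskip
\emph{Step 4: summation.}
We use $c(t,t')\le2\min\{\osc_t,\osc_{t'}\}$ and Lemma \ref{lem:osc}.

Suppose first that $t$ is not in the left part of its register. Then at most $2d+1$ sites of that left part lie in $W$. So $\osc_t\le C\Lambda_k^{-50}$. There are at most $C2^k\Lambda_k^{41}$ such sites $t$.

Suppose next that $t$ is in the left part of its register. There are at most $C2^k\Lambda_k^{11}$ such sites. If $t'$ is in the right part of its own register, then $\osc_{t'}\le C\Lambda_k^{-17}$. If it is not, then $\osc_{t'}\le C\Lambda_k^{-50}$, by the symmetric form of the previous case.

The total is at most
$$C2^k\Lambda_k^2\big(\Lambda_k^{41-50}+\Lambda_k^{11-17}\big)\le C\Lambda_k^{-3}.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:flat}
The family $(\mu_x)$ is $(C_0,4^{-k_0})$-flat, with $C_0$ independent of $k_0$.
\end{proposition}

\begin{proof}
We have already verified (F1). Define
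$$
\delta_x(a,b)=\beta(a+b)+\sup_{a',b'\ge0}2^{-|a-a'|-|b-b'|}\,\omega_x(a',b').
$$
Then (F2) follows from \eqref{eq:cont}, and (F3) is immediate when $x'=x$.

For the general case of (F3), it suffices to show that $\delta_{x'}(a,b)\le C\delta_x(a,b)$ when $|x-x'|\le\lambda^{-n/4}$. If $a'+b'\le5n/4$, then \eqref{eq:cont} gives
$$\omega_{x'}(a',b')\le\omega_x(a',b')+C\beta(a'+b').$$
The remaining terms in the supremum are at most $3\epsilon2^{-n/4}\le C\beta(n)$.

For (F4), split the supremum according to the unit square $(i,j)+[0,1)^2$ that contains $(a'-a_m,b'-b_m)$. For fixed $(i,j)\in\Z^2$, any choice of one such point $(a',b')$ for each $m$ gives a sequence to which Lemma \ref{lem:cross} applies. Summing its estimate with the weights $4\cdot2^{-|i|-|j|}$ gives both the bound $C_0\epsilon$ and the uniform decay of the tails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
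Let $A$ be as in \S\ref{sec:measures}, and let $\mathcal U$ be a $C^1$ neighborhood of $L$. After shrinking $\mathcal U$, we may assume that it consists of Anosov diffeomorphisms.

By Proposition \ref{prop:flat}, Theorem \ref{thm:real} applies to $\fm$ when $k_0$ is large. It gives a bi-H\"older homeomorphism $h$ such that $F=hLh^{-1}$ belongs to $\mathcal U$, preserves Lebesgue measure $h_*\fm$, and is $C^1$ conjugate to a skew product over $B$.

Composition with $h$ maps H\"older functions boundedly to H\"older functions. So $F$ is exponentially mixing, by Proposition \ref{prop:mix}. Finally, $F$ is isomorphic to $(L,\fm)$, and hence it is not Bernoulli, by Proposition \ref{prop:nonB}.
\end{proof}

\end{document}
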